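\documentclass[a4paper,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand\thesection{\S\arabic{section}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\renewcommand\thetheorem{\arabic{section}.\arabic{theorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{orbits}[theorem]{Orbits and normal spaces}
\newtheorem{integration}[theorem]{Integration}
\renewcommand\qedsymbol{\textit{q.e.d.}}

\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cT{\mathcal T}
\newcommand\cD{\mathcal D}
\newcommand\nC{\mathbb C}
\newcommand\GL{\mathit{GL}}
\newcommand\id{\mathit{id}}
\newcommand\ev{\varepsilon}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\supp{supp}

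\begin{document}

\title{An elementary proof of the smoothness criterion\\ for Tannakian biduals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A theorem of Trentinaglia says that the Tannakian bidual of a proper Lie groupoid $\cG$ is a Lie groupoid exactly when $\cG$ has enough effective representations, and that the canonical homomorphism from $\cG$ to its bidual is then a surjective submersion. We give a short, self-contained proof. It does not use the linearization theorem for proper groupoids, Morita equivalences, or Tannaka duality for compact groups. Charts for the bidual are obtained from the level sets of a single averaged map on a frame bundle.
\end{abstract}

\section*{Introduction}

By Tannaka's duality theorem, a compact group can be recovered from its finite dimensional representations. The reconstruction procedure also makes sense for the representations of a Lie groupoid $\cG$ on vector bundles. It yields a groupoid $\cT(\cG)$ over the same base, the \textit{Tannakian bidual,} together with a canonical homomorphism $\pi:\cG\to\cT(\cG)$. Matrix coefficients determine a topology and a sheaf of smooth functions on $\cT(\cG)$, so one may ask whether the bidual is a Lie groupoid.

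For proper $\cG$, this question was studied by Trentinaglia \cite{Tr}, building on his thesis \cite{Thesis}. The homomorphism $\pi$ need not be injective \cite[2.10]{Tr}, and the answer depends on its kernel. Call a representation $\varrho$ \textit{effective at $x$} if every element of the isotropy group $\cG_x$ which $\varrho$ sends to the identity acts trivially on the normal space to the orbit at $x$. Our purpose is to give a simpler proof of the main result of that paper \cite[Theorems 4.10 and 4.11]{Tr}:

\smallskip
\textbf{Theorem \ref{MC}.} \emph{Let $\cG$ be a proper Lie groupoid. Then $\cT(\cG)$ is a Lie groupoid if and only if, for every base point $x$, some representation of $\cG$ is effective at $x$. In that case $\pi$ is a surjective submersion.}
\smallskip

The other principal results of \cite{Tr} are recovered as well: the surjectivity of $\pi$ for all proper $\cG$ (Theorem \ref{surj}), the isomorphism of representation categories (Corollary \ref{reps}), and the criterion for $\pi$ to be an isomorphism (Corollary \ref{reflexive}).

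The original proof, which is the only one known to us, has three stages. The surjectivity of $\pi$ is reduced to Tannaka duality for compact groups. Next, a theory of ``representative charts'' and of their compatibility is developed. Finally, the linearization theorem of Weinstein and Zung \cite{We,Zu} and Morita invariance reduce the existence of such charts to a study of linear actions. We proceed as follows.

\smallskip
\textbullet\ The surjectivity of $\pi$ is deduced directly from the Stone--Weierstrass theorem. The necessity of the condition in Theorem \ref{MC} then follows by differentiating $\pi$.

\smallskip
\textbullet\ If $\varrho$ is effective at $x$, the stabilizer of a frame at $x$ acts trivially on the normal space to the orbit of that frame. One integration then produces an invariant map whose level sets contain the nearby orbits as open subsets. This shows at once that the image of $\varrho$ is a submanifold near $x$ and that $\varrho$ is a submersion onto it (Proposition \ref{image}).

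\smallskip
\textbullet\ If the kernel of $\varrho$ at $x$ is as small as possible, a connectedness argument shows that every representation factors smoothly through that submanifold (Lemma \ref{factor}). The submanifold is therefore isomorphic to an open subset of the bidual.
\smallskip

Apart from basic facts about manifolds, Lie groups and orbits of Lie groupoids, we use only the Stone--Weierstrass theorem and the existence of tubular neighbourhoods.

Several ideas are borrowed. The definitions, the easy Lemmas \ref{univ} and \ref{minimal}, and the plan of using images of representations as charts come from \cite{Tr}. Proposition \ref{image} can be extracted from \cite[3.5 and 4.1]{Tr}, and Lemma \ref{factor} takes over the role of the rigidity statement \cite[4.4]{Tr}; our contribution lies in their proofs. Weierstrass approximation was applied to Tannaka duality by Yosida \cite{Yo}, and \ref{sec:can} adapts the classical argument that invariant polynomials separate the orbits of a compact linear group. Averaging a coordinate map is Bochner's device \cite{Bo}. Passing to frames is familiar from the presentation of effective orbifolds as quotients \cite{MM}; for groupoids with a faithful representation, see \cite[\S5]{Thesis}. The computation proving necessity is a case of the naturality of the normal action, discussed in \cite[\S1]{Red}.

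\tableofcontents

\section{Proper groupoids and their biduals}\label{sec:bid}

We first fix our conventions and recall two standard constructions. We then define the bidual and its smooth structure.

Manifolds are Hausdorff and second countable, and their components may have different dimensions.\footnote{The theorem requires this convention. The disjoint union of the torus bundle of \cite[2.10]{Tr} and the trivial two-torus bundle over the circle has dimension three, while its bidual has components of dimensions two and three.} Submanifolds are embedded. Throughout, $\cG$ is a Lie groupoid over $M$, with source $s$ and target $t$, which is \textit{proper:} the set $\cG(A,B)$ of arrows from $A$ to $B$ is compact whenever $A,B\subset M$ are compact. For any groupoid we use the notations $\cG^A=s^{-1}(A)$ and $\cG_x=\cG(x,x)$.

For a complex vector bundle $E\to M$ of constant rank, $\GL(E)$ is the Lie groupoid of linear isomorphisms between fibres of $E$. A \textit{representation} is a pair $R=(E,\varrho)$, where $\varrho:\cG\to\GL(E)$ is a smooth homomorphism over the identity of $M$. The restriction of $\varrho$ to $\cG_x$ is written $\varrho_x$, and the trivial representation of rank one is written $\underline\nC$. An \textit{intertwiner} is an equivariant smooth vector bundle map.

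\begin{orbits}\label{orb}
The orbit $O_x=t(\cG^x)$ is an immersed submanifold of $M$, and $t:\cG^x\to O_x$ is a surjective submersion \cite[Theorem 5.4]{MM}. Since $t:\cG^x\to M$ is proper, so is the inclusion of $O_x$, which is therefore a closed embedding. Put $N_x=T_xM/T_xO_x$. This is the cokernel of $dt:T_{1_x}\cG^x\to T_xM$, so $\dim N_y\le\dim N_x$ for all $y$ near $x$.

Let $g\in\cG(x,y)$. We have $dt(\Ker d_gs)=T_yO_y$ and, by inversion, $ds(\Ker d_gt)=T_xO_x$. Thus $ds$ and $dt$ identify $T_g\cG/(\Ker d_gs+\Ker d_gt)$ with $N_x$ and with $N_y$. We get an isomorphism
\begin{equation}\label{effect}
g_*:N_x\to N_y,\qquad g_*[ds(X)]=[dt(X)]\quad\text{for all }X\in T_g\cG.
\end{equation}
It depends smoothly on $g\in\cG^x$, and differentiating the composition law gives $(g'g)_*=g'_*g_*$. Taking $X$ tangent to a local bisection $\sigma$ through $g$, one sees that $g_*$ is induced by $d(t\circ\sigma)$, which is the definition used in \cite{Tr}.

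An arrow $g\in\cG_x$ is \textit{ineffective} if $g_*=\id$. A representation $(E,\varrho)$ is \textit{effective at $x$} if all elements of $\Ker\varrho_x$ are ineffective.
\end{orbits}

\begin{integration}\label{int}
Choose a metric on the vector bundle $\Ker ds$ along the units, and extend it to all of $\Ker ds$ by right translation. Each source fibre acquires a Riemannian measure $dg$, and the right translations between source fibres preserve these measures. If $c\in C_c^\infty(M)$, then $s$ is proper on the support of $c\circ t$. Hence
\[
x\mapsto\int_{\cG^x}c(tg)\,\Phi(g)\,dg
\]
is smooth for every smooth function $\Phi$ on $\cG$. No normalization will be needed.
\end{integration}

\begin{definition}
The \textit{Tannakian bidual} $\cT=\cT(\cG)$ is the following groupoid over $M$. An arrow $\lambda\in\cT(x,y)$ assigns to each representation $R=(E,\varrho)$ a linear map $\lambda(R):E_x\to E_y$, naturally with respect to intertwiners, in such a way that
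\begin{equation}\label{tensor}
\lambda(R\otimes S)=\lambda(R)\otimes\lambda(S),\qquad
\lambda(\underline\nC)=\id,\qquad
\lambda(\overline R)=\overline{\lambda(R)}.
\end{equation}
Arrows are composed componentwise. Naturality gives $\lambda(R\oplus S)=\lambda(R)\oplus\lambda(S)$; applied to the pairing $R^*\otimes R\to\underline\nC$, it shows that $\lambda(R)$ is invertible. The \textit{evaluations} $\ev_R:\cT\to\GL(E)$ and the \textit{canonical homomorphism} $\pi:\cG\to\cT$ are defined by
\[
\ev_R(\lambda)=\lambda(R),\qquad \ev_R\circ\pi=\varrho.
\]

A \textit{representative function} on $\cT$ is one of the form $\lambda\mapsto\langle\lambda(R)\zeta(s\lambda),\zeta'(t\lambda)\rangle$, for smooth sections $\zeta,\zeta'$ and a Hermitian metric on $E$. We give $\cT$ the coarsest topology for which these functions are continuous. A function on an open subset of $\cT$ is \textit{smooth} if it is locally a $C^\infty$ function of the real and imaginary parts of finitely many representative functions. A map to or from an open subset of $\cT$ is \textit{smooth} if it is continuous and pulls local smooth functions back to smooth functions. The statement that $\cT$ is a Lie groupoid always refers to this structure.
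\end{definition}

\begin{lemma}\label{univ}
Every $\ev_R$ is smooth. A map $j$ from a manifold to $\cT$ is smooth if every $\ev_R\circ j$ is smooth.
\end{lemma}
\begin{proof}
Taking $R=\underline\nC$, we see that $a\circ s$ and $a\circ t$ are representative functions for all $a\in C^\infty(M)$. So $s,t:\cT\to M$ are smooth. Near any point of $M$ there is an orthonormal frame of $E$ made of restrictions of global sections. Two such frames, over $A$ and $B$, identify $\GL(E)(A,B)$ with $A\times B\times\GL_n(\nC)$. The components of $\ev_R$ are then $s$, $t$ and representative functions, which proves the first assertion. The second holds because each representative function is the composite of some $\ev_R$ with a smooth function on $\GL(E)$.
\end{proof}

In particular $\pi$ is smooth. Also, $\cT$ is Hausdorff, because the evaluations separate its points.

\section{The canonical homomorphism}\label{sec:can}

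In this section we determine the image of $\pi$ and describe its kernel at a point. No effectiveness hypothesis is involved.

\begin{theorem}\label{surj}
The homomorphism $\pi:\cG\to\cT$ is surjective.
\end{theorem}
\begin{proof}
Fix $\lambda\in\cT(x,y)$. Let $R=(E,\varrho)$ be a representation, let $v\in E_x$, and put $w=\lambda(R)v$. We claim that $w=\varrho(g)v$ for some $g\in\cG(x,y)$.

For $k,l\ge0$, write $(E^{k,l},\varrho^{k,l})=R^{\otimes k}\otimes\overline R{}^{\otimes l}$. Call \textit{monomial} a function on the total space of $E$ of the form $\xi\mapsto a(\xi^{\otimes k}\otimes\bar\xi^{\otimes l})$, where $a:E^{k,l}\to\underline\nC$ is any smooth vector bundle map. Finite sums of monomials will be called \textit{polynomials.} They form a unital algebra which is closed under conjugation and separates the points of $E$.

Choose $c\in C_c^\infty(M)$ with $c\ge0$ and $c(y)>0$. For a polynomial $\varphi$, put
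\[
\tilde\varphi(\xi)=\int_{\cG^z}c(tg)\,\varphi\bigl(\varrho(g)\xi\bigr)\,dg\qquad(\xi\in E_z).
\]
If $\varphi$ is the monomial defined by $a$, then $\tilde\varphi$ is the monomial defined by
\[
\tilde a_z=\int_{\cG^z}c(tg)\;a_{tg}\circ\varrho^{k,l}(g)\,dg.
\]
By \ref{int}, $\tilde a$ is an intertwiner $E^{k,l}\to\underline\nC$. The naturality of $\lambda$ and \eqref{tensor} give $\tilde a_y(w^{\otimes k}\otimes\bar w^{\otimes l})=\tilde a_x(v^{\otimes k}\otimes\bar v^{\otimes l})$. Hence $\tilde\varphi(w)=\tilde\varphi(v)$ for every polynomial $\varphi$.

If the claim fails, the compact subsets
\[
A=\{\varrho(g)v: g\in\cG(x,\supp c)\},\qquad
B=\{\varrho(g)w: g\in\cG(y,\supp c)\}
\]
of $E$ are disjoint. By the Stone--Weierstrass theorem, there are polynomials $\varphi_i$ converging uniformly to $0$ on $A$ and to $1$ on $B$. Then $\tilde\varphi_i(v)\to0$, whereas $\tilde\varphi_i(w)\to\int_{\cG^y}c(tg)\,dg>0$. This contradiction proves the claim.

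Now apply the claim to $R^{\oplus n}$ and to a vector $(v_1,\dots,v_n)$ whose entries form a basis of $E_x$. It follows that the compact set
\[
C_R=\{g\in\cG(x,y):\varrho(g)=\lambda(R)\}
\]
is nonempty. Since $C_R\cap C_S=C_{R\oplus S}$, these sets have the finite intersection property. Any $g$ belonging to all of them satisfies $\pi(g)=\lambda$.
\end{proof}

\begin{corollary}\label{reps}
Pullback along $\pi$ is an isomorphism from the category of smooth representations of $\cT$ onto that of $\cG$.
\end{corollary}
\begin{proof}
As $\pi$ is onto and $\ev_R\circ\pi=\varrho$, the inverse is $R\mapsto(E,\ev_R)$.
\end{proof}

\begin{lemma}\label{minimal}
For each $x\in M$ there is a representation $(E,\varrho)$ such that $\Ker\varrho_x\subset\Ker\varsigma_x$ for all representations $(F,\varsigma)$; equivalently, $\Ker\varrho_x=\Ker(\pi|_{\cG_x})$.
\end{lemma}
\begin{proof}
Choose $\varrho$ so that the compact Lie group $\Ker\varrho_x$ has the least possible dimension and, subject to this, the fewest components. Its closed subgroup $\Ker(\varrho\oplus\varsigma)_x=\Ker\varrho_x\cap\Ker\varsigma_x$ must then be the whole group.
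\end{proof}

\section{Charts from effective representations}\label{sec:charts}

We now study the image of a representation which is effective at a point. The following lemma, to be applied on a frame bundle, is what replaces the linearization theorem.

\begin{lemma}\label{invariant}
Let $\cH$ be a proper Lie groupoid over $P$, and let $p\in P$ be such that every element of $\cH_p$ is ineffective. Then there is a smooth map $f:P\to N_p$ which is constant on each orbit and submersive at $p$.
\end{lemma}
\begin{proof}
By hypothesis, for $h\in\cH^p$ the isomorphism $h_*:N_p\to N_{th}$ depends only on the point $th\in O_p$. The dependence is smooth, since $t:\cH^p\to O_p$ is a surjective submersion. So these isomorphisms trivialize the normal bundle of $O_p$, and a tubular neighbourhood of $O_p$ takes the form $W\cong O_p\times N_p$. The projection $u:W\to N_p$ vanishes on $O_p$, and its differential at $th$ induces $h_*^{-1}:N_{th}\to N_p$.

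Choose $c\in C_c^\infty(W)$ with $c\ge0$ and $c(p)>0$, extend $cu$ by zero, and put
\[
f(q)=\int_{\cH^q}(cu)(th)\,dh.
\]
By \ref{int}, $f$ is smooth and constant on orbits. We differentiate at $p$ under the integral sign, using a partition of unity and coordinates in which $s$ is a projection. Because $u\circ t$ vanishes on $\cH^p$, only the term in which $u\circ t$ is differentiated survives. Thus, if $v\in T_pP$ and $X_h\in T_h\cH$ denotes a vector with $ds(X_h)=v$, then
\[
d_pf(v)=\int_{\cH^p}c(th)\,du\bigl(dt(X_h)\bigr)\,dh
=\Bigl(\int_{\cH^p}c(th)\,dh\Bigr)\,[v],
\]
since $du(dt(X_h))=h_*^{-1}h_*[v]$ by \eqref{effect}. So $d_pf$ is a positive multiple of the projection $T_pP\to N_p$.
\end{proof}

\begin{proposition}\label{image}
Let $(E,\varrho)$ be effective at $x$. Then $x$ has a connected open neighbourhood $U$ such that $\Sigma=\varrho(\cG^U)$ is a submanifold of $\GL(E)$ and $\varrho:\cG^U\to\Sigma$ is a submersion.
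\end{proposition}
\begin{proof}
Let $b:P\to M$ be the frame bundle of $E$; its fibre $P_y$ consists of the linear isomorphisms $\nC^n\to E_y$. Let $\cH$ be the action groupoid over $P$. Its arrows are the pairs $(g,q)\in\cG\times P$ with $sg=bq$, going from $q$ to $\varrho(g)\circ q$. It is proper, because $\cH(K,K')$ is closed in $\cG(bK,bK')\times K$ for compact $K,K'\subset P$. Orbits and normal spaces at points of $P$ will refer to $\cH$.

Fix $p\in P_x$. We first check the hypothesis of Lemma \ref{invariant}. Let $h=(g,p)\in\cH_p$. Then $g\in\Ker\varrho_x$, so $g_*=\id$. Since $b$ maps $O_p$ submersively onto $O_x$, its differential induces a map $\beta:N_p\to N_x$ whose kernel is the image $V$ of $T_pP_x$. From \eqref{effect} we get $\beta h_*=g_*\beta=\beta$, so $h_*-\id$ takes values in $V$. Moreover $\varrho(g)$ fixes $P_x$ pointwise, so \eqref{effect}, applied to the vectors $(0,w)\in T_h\cH$ with $w\in T_pP_x$, shows that $h_*-\id$ vanishes on $V$. Hence $(h_*-\id)^2=0$, and
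\[
(h^k)_*=\id+k\,(h_*-\id)\qquad(k\ge1).
\]
This sequence is bounded because $\cH_p$ is compact. Therefore $h_*=\id$.

Let $f:P\to N_p$ be given by Lemma \ref{invariant}, and let $P'\ni p$ be the open set on which $f$ is submersive. It is a union of orbits, because $f\circ s=f\circ t$ on $\cH$ and $s,t$ are submersions. Choose a local section $e:U\to P'$ of $b$ with $e(x)=p$. By \ref{orb}, we may take $U$ connected and so small that $\dim N_{e(y)}\le\dim N_p$ for all $y\in U$. If $q$ lies on the orbit of $e(y)$, then $d_qf$ induces a surjection $N_q\to N_p$. Since $\dim N_q=\dim N_{e(y)}\le\dim N_p$, this surjection is bijective. In other words,
\begin{equation}\label{level}
T_qO_q=\Ker d_qf.
\end{equation}

Identify the open subset $\GL(E)^U$ of $\GL(E)$ with $U\times P$ by the diffeomorphism $\mu\mapsto\bigl(s\mu,\,\mu\circ e(s\mu)\bigr)$. Then $\varrho$ maps $\cG^U$ into
\[
Z=\bigl\{(y,q)\in U\times P': f(q)=f(e(y))\bigr\},
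\]
which is a submanifold because $f$ is a submersion on $P'$. Let $g\in\cG^U$ and $\varrho(g)=(y,q)$. The projection $T_{(y,q)}Z\to T_yU$ has kernel $0\times\Ker d_qf$. By \eqref{level}, this kernel is the image of $T_g\cG^y$ under $d_g\varrho$. The composite of $d_g\varrho$ with the projection is $d_gs$, which is onto. Hence $\varrho:\cG^U\to Z$ is a submersion. Its image $\Sigma$ is therefore open in $Z$, and both assertions follow.
\end{proof}

In the next lemma, it is essential that $U$ does not depend on the second representation.

\begin{lemma}\label{factor}
In the situation of Proposition \ref{image}, let $(F,\varsigma)$ be a representation with $\Ker\varrho_x\subset\Ker\varsigma_x$. Then there is a smooth map $\hat\varsigma:\Sigma\to\GL(F)$ such that $\varsigma=\hat\varsigma\circ\varrho$ on $\cG^U$.
\end{lemma}
\begin{proof}
Put $\cD=\bigcup_{y\in U}\Ker\varrho_y$. The map $s:\cD\to U$ is the pullback of the submersion $\varrho:\cG^U\to\Sigma$ along the unit section $U\to\Sigma$, so it is open. It is also proper, hence closed, because the preimage of a compact set $K$ is closed in $\cG(K,K)$.

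Fix a Hermitian metric on $F$. In terms of the operator norm, we have
\begin{equation}\label{clopen}
s\bigl(\{g\in\cD:\varsigma(g)\ne\id\}\bigr)
=s\bigl(\{g\in\cD:\|\varsigma(g)-\id\|\ge1\}\bigr).
\end{equation}
Indeed, for $g\in\cD$ the operator $\varsigma(g)$ lies in a compact group, so it is diagonalizable with eigenvalues of modulus one. If it is not the identity, some power $\varsigma(g^k)$ has an eigenvalue with real part $\le0$, and then $\|\varsigma(g^k)-\id\|\ge1$.

The left side of \eqref{clopen} is open in $U$ and does not contain $x$. The right side is closed in $U$. As $U$ is connected, both are empty, that is, $\varsigma$ is trivial on $\cD$. Now if $g,g'\in\cG^U$ and $\varrho(g)=\varrho(g')$, then $g^{-1}g'\in\cD$, whence $\varsigma(g)=\varsigma(g')$. So $\hat\varsigma$ exists as a map of sets. It is smooth because $\varrho:\cG^U\to\Sigma$ is a surjective submersion.
\end{proof}

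\section{The main criterion and its consequences}\label{sec:MC}

We can now prove the theorem stated in the introduction. We conclude with the reflexive and the regular case.

\begin{theorem}\label{MC}
Let $\cG$ be a proper Lie groupoid. Then $\cT=\cT(\cG)$ is a Lie groupoid if and only if, for every base point $x$, some representation of $\cG$ is effective at $x$. In that case $\pi$ is a surjective submersion.
\end{theorem}
\begin{proof}
Given $x\in M$, let $R=(E,\varrho)$ be as in Lemma \ref{minimal}.

(Necessity.)\quad Suppose that $\cT$ is a Lie groupoid. We show that $R$ is effective at $x$. Let $g\in\Ker\varrho_x$, so that $\pi(g)=\pi(1_x)$. Take $X\in T_g\cG$, and let $X_0\in T_{1_x}\cG$ be the image of $ds(X)$ under the differential of the unit section. The vector $Y=d\pi(X)-d\pi(X_0)$ satisfies
\[
ds(Y)=0,\qquad dt(Y)=dt(X)-ds(X).
\]
Thus $Y$ is tangent to the source fibre $\cT^x$. By Theorem \ref{surj}, $t$ maps this fibre into the submanifold $O_x$. Hence $dt(X)-ds(X)\in T_xO_x$, and $g_*=\id$ by \eqref{effect}.

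(Sufficiency.)\quad If some representation is effective at $x$, then so is $R$. Take $U$ and $\Sigma$ from Proposition \ref{image}. By the choice of $R$, Lemma \ref{factor} applies to every representation $S=(F,\varsigma)$. Since $\pi(\cG^U)=\cT^U$ by Theorem \ref{surj}, we obtain
\[
\ev_R(\cT^U)=\Sigma,\qquad \ev_S=\hat\varsigma\circ\ev_R\quad\text{on }\cT^U\text{, for all }S.
\]
An arrow of $\cT$ is determined by its evaluations, so $\ev_R:\cT^U\to\Sigma$ is bijective. Its inverse $j$ satisfies $\ev_S\circ j=\hat\varsigma$ for all $S$. By Lemma \ref{univ}, both $\ev_R$ and $j$ are smooth. Thus $\ev_R$ identifies the open set $\cT^U$, with its given topology and smooth functions, with the manifold $\Sigma$. Under this identification, $\pi:\cG^U\to\cT^U$ becomes the submersion $\varrho$.

As $x$ varies, the sets $\cT^U$ cover the Hausdorff space $\cT$, and countably many of them suffice. So $\cT$ is a manifold and $\pi$ is a surjective submersion. The source and target of $\cT$ are submersions, because their composites with $\pi$ are. The unit, inverse and composition of $\cT$ are smooth by Lemma \ref{univ}, because every $\ev_S$ is a smooth homomorphism into a Lie groupoid. Hence $\cT$ is a Lie groupoid.
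\end{proof}

The following statements are Theorem 2.9 and Corollary 4.12 of \cite{Tr}.

\begin{corollary}\label{reflexive}
The homomorphism $\pi$ is bijective with smooth inverse if and only if, for every $x\in M$, there is a representation $(E,\varrho)$ with $\varrho_x$ injective.
\end{corollary}
\begin{proof}
Necessity follows from Lemma \ref{minimal}. Conversely, the condition makes $\pi$ injective on each isotropy group, hence injective. By Theorem \ref{MC}, $\pi$ is then a bijective submersion, that is, a diffeomorphism.
\end{proof}

\begin{corollary}
If $\cG$ is regular, i.e., if $\dim N_x$ is locally constant in $x$, then $\cT$ is a Lie groupoid.
\end{corollary}
\begin{proof}
Fix $x$ and put $n=\dim N_x$. Over the open, closed and invariant set where $\dim N_y=n$, the spaces $N_y\otimes\nC$ form a vector bundle, on which \eqref{effect} defines a smooth action. Extend it by the trivial representation of rank $n$ on the complement. The result is effective at $x$ by definition.
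\end{proof}

\end{document}
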